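\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Open affine Deligne-Lusztig varieties]{On the connected components of open affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every split simple group, and on an open cone of
parameters, the number of connected components of an affine
Deligne-Lusztig variety modulo the $\sigma$-centralizer has the same order
of magnitude as the number of irreducible components. For general linear
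groups this includes basic classes. In the affine flag variety we prove a
converse to a transitivity theorem of He, Nie and Yu, and show that in rank
at least two the number of orbits is unbounded for every basic class.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of either characteristic, with
uniformizer $\eps$. Write $L$ for the completion of its maximal unramified
extension, $\cO$ and $\mathbb F$ for the valuation ring and the residue
field of $L$, and $\sigma$ for the Frobenius. Let $G$ be a split reductive
group over $\cO_F$ whose derived group is simply connected and almost
simple. Choose a split maximal torus $T$ and a Borel subgroup $B\supset T$.
Let $W$ be the Weyl group, $\alpha_1,\dots,\alpha_r$ the simple roots,
$s_1,\dots,s_r$ the simple reflections, and $N$ the number of positive
roots. Put $K=G(\cO)$, and let $I\subset K$ be the inverse image of
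$B(\mathbb F)$. To $b\in G(L)$, a cocharacter $\lambda$ of $T$ and an
element $w$ of the extended affine Weyl group one attaches the affine
Deligne-Lusztig varieties
\[
X_\lambda(b)=\{gK;\ g^{-1}b\sigma(g)\in K\eps^\lambda K\},\qquad
X_w(b)=\{gI;\ g^{-1}b\sigma(g)\in IwI\}.
\]
We view them as perfect schemes (see \cite{zhu} for mixed characteristic).
The group $J_b=\{g\in G(L);\ g^{-1}b\sigma(g)=b\}$ acts on them, and we put
\[
c(\lambda,b)=\#\,J_b\backslash\pi_0(X_\lambda(b)),\qquad
c(w,b)=\#\,J_b\backslash\pi_0(X_w(b)).
\]
For a classical Deligne-Lusztig variety the corresponding number is always
$1$. Our first result says that in the affine case it can be, up to a
constant factor, as large as the number of irreducible components permits.

\begin{thm}\label{thm:growth}
In each of the following situations there are constants $C_1,C_2>0$ such
that for all large integers $t$
\[
C_1\,t^{N-r}\ \le\ c(t\lambda,b_t)\ \le\
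\#\,J_{b_t}\backslash\operatorname{Irr}(X_{t\lambda}(b_t))\ \le\ C_2\,t^{N-r}.
\]
\begin{enumerate}
\item $G$ is arbitrary and $b_t=\eps^{t(\lambda-\beta)}$. Here
$\beta=\sum\beta_i\alpha_i^\vee$ is an element of the coroot lattice with
$0<2\beta_i<\langle\alpha_i,\lambda\rangle$ for all $i$, which lies outside
a finite union of linear hyperplanes depending only on $G$.
\item $G=GL_h$, $h\ge3$, $\lambda=(\lambda_1<\dots<\lambda_h)$, and $b_t$ is
any element with $\val\det b_t=t\sum\lambda_j$ whose slopes are all
$\ge ts$, for a fixed real number $s>\lambda_{h-1}$.
\end{enumerate}
\end{thm}

In (2) one can take $b_t$ basic as soon as $\lambda_{h-1}$ is smaller than
the mean of the $\lambda_j$.

\begin{proof}
The variety $X_\lambda(b)$ is equidimensional (\cite{hartl-viehmann},
\cite{takaya}). If it is non-empty, the number of $J_b$-orbits of its
top-dimensional components is a weight multiplicity of the irreducible
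representation of the dual group with extremal weight $\lambda$
(\cite{nie:irr}, \cite{zhou-zhu}). Weight multiplicities are bounded by
Kostant's partition function, which gives the last inequality. The middle
one is clear. The first one is proved in sections \ref{sec:main} and
\ref{sec:gl}.
\end{proof}

Case (1) comes from an explicit bound, which also holds in the affine flag
variety. Let $v\in W$, and fix a reduced expression
$v^{-1}=s_{i_1}\cdots s_{i_\ell}$. For $\bn\in\mathbb R^\ell$ put
\[
\wt(\bn)=\sum_j n_j\gamma_j,\qquad
\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}^\vee .
\]
We call $\bn$ \emph{increasing} if all $n_j$ are positive and $n_j<n_l$
whenever $j<l$ and $i_j=i_l$.

\begin{thm}\label{thm:bound}
Let $\mu$ be a cocharacter, let $\beta=\sum\beta_i\alpha_i^\vee$ with
integers $0\le2\beta_i<\langle\alpha_i,\mu\rangle$, and let
$b=\eps^{\beta-\mu}$. Then
\[
c(v\eps^{-\mu},b)\ \ge\ \#\{\bn\in\mathbb Z^\ell\text{ increasing};\
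\wt(\bn)=\beta\}.
\]
If $v$ is the longest element $w_0$, then $c(-\mu,b)$ satisfies the same
inequality.
\end{thm}

\begin{cor}
The following conditions on $v\in W$ are equivalent:
\begin{enumerate}
\item[(i)] $c(v\eps^{-\mu},b)\le1$ for all dominant regular $\mu$ and all $b$.
\item[(ii)] $c(v\eps^{-\mu},b)$ is bounded as such $\mu$ and $b$ vary.
\item[(iii)] $v$ is a product of pairwise distinct simple reflections.
\end{enumerate}
\end{cor}

\begin{proof}
The element $\eps^{-\mu}$ has minimal length in $W\eps^{-\mu}$, so $v$ is
the finite part of $v\eps^{-\mu}$ in the sense of He, Nie and Yu. They prove
in \cite{hny} that under (iii) the group $J_b$ is transitive even on the
irreducible components. Thus (iii) implies (i), and (i) trivially implies
(ii). If (iii) fails, there is $0\ne\mathbf z\in\mathbb Z^\ell$ with
$\wt(\mathbf z)=0$. For an increasing $\bn\in\mathbb Z^\ell$, the number of
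$j\in\mathbb Z$ such that $t\bn+j\mathbf z$ is increasing tends to infinity
with $t$. By the theorem, (ii) fails.
\end{proof}

For basic classes in arbitrary type we prove the following.

\begin{thm}\label{thm:basic}
If $r\ge2$ and $b\in G(L)$ is basic, then $c(w,b)$ is unbounded as $w$
varies.
\end{thm}

Transitivity on the set of components is the step which, in G\"ortz's proof
\cite{goertz} of Lusztig's connectedness criterion, puts a rational point in
the closure of every component. G\"ortz asked how much of that argument
survives in the affine case. For the closed varieties $X_{\le\mu}(b)$,
transitivity does hold and the set of components is known, by work of
Viehmann \cite{viehmann}, Chen, Kisin and Viehmann \cite{ckv}, and Nie
\cite{nie:conn}. For unions over admissible sets see He and Zhou
\cite{he-zhou} and Gleason, Lim and Xu \cite{glx}. The question of
transitivity for the open varieties $X_\mu(b)$ goes back to \cite{viehmann}.
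It can fail, as follows from Shimada's explicit descriptions
\cite{shimada:gl3}, \cite{shimada:gln}, which include basic varieties for
$GL_h$ that are disjoint unions of $h-1$ orbits of components. We know of no
earlier result in which the number of orbits is unbounded for a fixed group.

We do not determine $\pi_0$ completely, and Theorem \ref{thm:growth} covers
open cones of parameters rather than all of them. In particular we leave
open whether $c(\lambda,b)$ is bounded for basic $b$ outside type $A$.

The mechanism is visible for $GL_3$. In the range of Theorem
\ref{thm:bound}, fixing the class of $b$ amounts to fixing the valuations
$\beta_1$, $\beta_2$ of the minors $x_{13}$ and $x_{12}x_{23}-x_{13}$ of a
unipotent matrix $x$. If $\beta_1\ne\beta_2$, this fixes the valuation of
their sum $x_{12}x_{23}$, so $\val x_{23}$ is locally constant by
semicontinuity. In general the required inequality holds only on the locus we
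want to isolate, and we propagate it along a continuous family of Gauss
valuations. The coordinates we use are those of Lusztig and of Berenstein
and Zelevinsky \cite{bz}. The idea of indexing components by their
valuations is taken from the theory of Mirkovi\'c-Vilonen cycles
(\cite{kamnitzer}, \cite{goncharov-shen}), and the functions $\chi_i$ below
are the summands of the potential of \cite{goncharov-shen}.

\section{Paths in affine Deligne-Lusztig varieties}

Let $C$ be a smooth connected affine curve over $\mathbb F$. Let $A^+$ be
the ring of $\cO_F$-Witt vectors of the perfection of $\mathbb F[C]$ (in
equal characteristic, the ring of power series in $\eps$), and let
$A=A^+[1/\eps]$. This is a domain whose elements have unique expansions
$f=\sum_{j\gg-\infty}[f_j]\eps^j$. Each closed point $z\in C$ gives an
evaluation map $A\to L$, $f\mapsto f(z)$.

If $Y$ is an $\cO_F$-scheme and $Z\subseteq Y(L)$, a \emph{path} in $Z$ is an
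element of $Y(A)$, for some $C$, all of whose values lie in $Z$. The
\emph{path components} of $Z$ are the classes of the equivalence relation
generated by lying on a common path. The groups $\cO$ and $\cO^\times$ are
path connected: use $(1-[z])a+[z]a'$ on an open subset of the affine line.

For $0\ne f\in A$, a fixed point $z$, and a real number $\rho\ge0$, put
\[
\val_\rho(f)=\min_j\,\bigl(j+\rho\operatorname{ord}_z f_j\bigr).
\]
Write $[b]$ for the $\sigma$-conjugacy class of $b$. Write $B^-$ for the
Borel subgroup opposite to $B$, and $U$, $U^-$ for the unipotent radicals.

\begin{fact}\label{facts}
\begin{enumerate}
\item Each $\val_\rho$ is a valuation, and so extends to
$\operatorname{Frac}A$. For $0\ne f\in A$ the function
$\rho\mapsto\val_\rho(f)$ is continuous and non-decreasing. Its value at $0$
does not depend on $z$. If $f(z)\neq0$, its value for large $\rho$ is
$\val f(z)$.
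\item We have $\val f(z)\ge\val_0(f)$, with equality for almost all $z$.
Equality holds at $z$ if and only if $\val_\rho(f)$ is independent of
$\rho$. It holds at all $z$ if and only if $f\in A^\times$.
\item Let $\mu$ be dominant regular and $v\in W$. Then $c(v\eps^{-\mu},b)$
is at least the number of path components of
$\{k\in IvI;\ k\eps^{-\mu}\in[b]\}$, and $c(-\mu,b)$ is at least the number
of path components of $\{k\in K;\ k\eps^{-\mu}\in[b]\}$.
\end{enumerate}
\end{fact}

\begin{proof}
The first assertion of (1) is the multiplicativity of the Gauss norms, see
\cite{ff}, \S1.4. The rest of (1) and (2) can be read off from the expansion
of $f$.

For (3), let $X$ be one of the two varieties and $R$ the corresponding set,
and put
\[
\tilde X=\{g\in G(L);\ g^{-1}b\sigma(g)\in R\eps^{-\mu}\}.
\]
The map $\tilde X\to R$, $g\mapsto g^{-1}b\sigma(g)\eps^\mu$, is surjective
and $J_b$-invariant, and it takes paths to paths. Since
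$IvI\eps^{-\mu}I=Iv\eps^{-\mu}I$, we also have a surjection $\tilde X\to X$.
It suffices to show that points of $\tilde X$ over the same connected
component of $X$ are joined by a chain of paths.

The fibers of $\tilde X\to X$ are cosets under $I\cap H$, respectively $H$,
where
\[
H=K\cap\eps^\mu K\eps^{-\mu}=U^-(\cO)\,T(\cO)\,\eps^\mu U(\cO)\eps^{-\mu}.
\]
So they are path connected. Any two closed points of a connected component
of $X$ are joined by a chain of curves. The projections from the loop group
to the affine flag variety and Grassmannian have sections \'etale locally,
and so do the orbit maps of $I$ and $K$. Hence each curve lifts \'etale
locally to some $g\in G(A)$ with $g^{-1}b\sigma(g)=k\eps^{-\mu}k'$, where
$k$, $k'$ are paths in $IvI$ and $I$, respectively in $K$. Then
$g\sigma^{-1}(k')^{-1}$ is a path in $\tilde X$.
\end{proof}

We will use (2) several times in the following form. If two functions on a
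path are each bounded below (or each bounded above) by their generic values,
and their sum is constant, then both are constant.

\section{Proof of the lower bound}\label{sec:main}

Fix a pinning. Let $x_i(a)$, $y_i(a)$, $\dot s_i$ be the images of
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ under the
homomorphism $SL_2\to G$ attached to $\alpha_i$. Then
\begin{equation}\label{eq:sl2}
x_i(a)=y_i(a^{-1})\,\alpha_i^\vee(a)\,\dot s_i^{-1}\,y_i(a^{-1}).
\end{equation}
Let $\chi_i\colon U\to\mathbb G_a$ be the homomorphism given by the
$\alpha_i$-coordinate, so that $\chi_i(x_j(a))=\delta_{ij}a$.

Keep $v$ and the reduced expression of $v^{-1}$ fixed, and put
$U^v=U\cap B^-v^{-1}B^-$. If $\ell>0$, let $i=i_1$ and $v'=vs_i$. The map
$(u,g)\mapsto y_i(u)\dot s_i^{-1}g$ is an isomorphism
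$\mathbb A^1\times B^-v'^{-1}B^-\to B^-v^{-1}B^-$. Let $f$ be the regular
function on $U^v$ given by the coordinate $u$. By \eqref{eq:sl2} we get an
isomorphism
\begin{equation}\label{eq:peel}
\mathbb G_m\times U^{v'}\xrightarrow{\ \cong\ }U^v[f^{-1}],\qquad
(a,x')\mapsto x_i(a)x',
\end{equation}
under which $f=a^{-1}$. By induction,
$(a_j)_j\mapsto x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)$ is an open immersion
$\mathbb G_m^\ell\to U^v$. For $\bn\in\mathbb Z^\ell$ let
$U^v_\bn\subset U^v(L)$ be the set of these products with $\val a_j=n_j$ for
all $j$.

\begin{lem}\label{lem:key}
If $\bn$ is increasing, then every path in $U^v(L)$ which meets $U^v_\bn$ is
contained in $U^v_\bn$.
\end{lem}

\begin{proof}
Let $x\in U^v(A)$ with $x(z_0)\in U^v_\bn$. Then
$x=x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)$, where the $a_j$ are units in the
localization of $A$ at the kernel of evaluation at $z_0$.

Fix any point $z$, and write $\bn(\rho)=(\val_\rho a_j)_j$. For an interval
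$\Gamma\subseteq[0,\infty)$, let $A_\Gamma$ be the localization of $A$ at all
non-zero elements whose $\val_\rho$ is constant on $\Gamma$. For any non-zero
element of $A_\Gamma$ the function $\val_\rho$ is non-decreasing on
$\Gamma$, and if it is constant, the element is a unit.

\emph{Claim. If the sequence $\bn(\rho)$ is increasing for each
$\rho\in\Gamma$, then all $a_j$ lie in $A_\Gamma^\times$. In particular
$\bn(\rho)$ is constant on $\Gamma$.}

We prove this for all $x\in U^v(A_\Gamma)$ with coordinates $a_j$ in
$(\operatorname{Frac}A)^\times$, by induction on $\ell$. The elements
\[
f(x)=a_1^{-1}\qquad\text{and}\qquad\chi_{i_1}(x)=\sum_{j;\ i_j=i_1}a_j
\]
lie in $A_\Gamma$. For each $\rho\in\Gamma$, the term $a_1$ has strictly
smaller valuation than all other terms of the sum, so
$\val_\rho\chi_{i_1}(x)=\val_\rho a_1$. Thus both $\val_\rho a_1$ and
$-\val_\rho a_1$ are non-decreasing on $\Gamma$, and $f(x)$ is a unit of
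$A_\Gamma$. By \eqref{eq:peel}, $x_{i_1}(-a_1)x\in U^{v'}(A_\Gamma)$. The
induction hypothesis applies to this element, and the claim follows.

The set $\{\rho;\ \bn(\rho)=\bn\}$ is closed in $[0,\infty)$ by continuity.
Since being increasing is an open condition, the claim shows that it is also
open. For $z=z_0$ it contains all large $\rho$, and therefore $\bn(0)=\bn$.
But $\bn(0)$ does not depend on $z$. So for every $z$ the set is all of
$[0,\infty)$, and the $a_j$ are units of $A_{[0,\infty)}$. By Fact
\ref{facts} (2) they can be evaluated at $z$, and $\val a_j(z)=n_j$.
\end{proof}

Choose characters $\omega_i$ of $T$ with
$\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$. Let $V_i$ be the Weyl
module over $\cO_F$ of highest weight $\omega_i$. Let $e_0$ be a generator of
its highest weight space, $e_0^*$ the corresponding coordinate, and
$\Delta_i(g)=e_0^*(ge_0)$. The big cell $U^-B$ is the locus where all
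$\Delta_i$ are invertible. For $\beta=\sum\beta_i\alpha_i^\vee$ put
\[
K_\beta=\{k\in K;\ \val\Delta_i(k)=\beta_i\text{ for all }i\}.
\]

\begin{prop}\label{prop:contact}
The number of path components of $K_\beta\cap IvI$ is at least the number of
increasing $\bn\in\mathbb Z^\ell$ with $\wt(\bn)=\beta$. If $v=w_0$, the same
holds for $K_\beta$.
\end{prop}

\begin{proof}
Let $\dot v=\dot s_{i_\ell}\cdots\dot s_{i_1}$ and
$\Omega=\dot vU^-B\cap U^-B$. We construct a morphism
$\pi\colon\Omega\to U^v$. A point $k$ of $\Omega$ is uniquely of the form
\[
k=u^-u\dot v b',\qquad u^-\in U^-\cap vU^-v^{-1},\quad
u\in U\cap vU^-v^{-1},\quad b'\in B.
\]
Since $u\dot v\in B^-U$, there is a unique $u'\in U\cap v^{-1}Uv$ with
$u\dot vu'\in B^-(U\cap v^{-1}U^-v)$. Put $\pi(k)=u\dot vu'\dot v^{-1}$. This
lies in $U\cap B^-\dot v^{-1}U^-=U^v$. For $x\in U^v$ we have
$x\dot v\in B^-(U\cap v^{-1}U^-v)$, so $x\dot v\in\Omega$ and
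$\pi(x\dot v)=x$.

For increasing $\bn$ of weight $\beta$ let
\[
Z_\bn=\{k\in K_\beta\cap IvI;\ \pi(k)\in U^v_\bn\}.
\]
These sets are pairwise disjoint. By \eqref{eq:sl2},
\[
x_{i_1}(a_1)\cdots x_{i_\ell}(a_\ell)\,\dot v\ \in\
U^-\Bigl(\prod_j\gamma_j(a_j)\Bigr)\dot v^{-1}U^-\dot v\ \subseteq\
U^-\Bigl(\prod_j\gamma_j(a_j)\Bigr)U.
\]
Taking $a_j=\eps^{n_j}$ shows that $Z_\bn\neq\emptyset$. If $k$ is a path in
$K_\beta\cap IvI$, then all $\Delta_i(k)$ and $\Delta_i(\dot v^{-1}k)$ have
constant valuation, so $k\in\Omega(A)$. Lemma \ref{lem:key}, applied to
$\pi(k)$, shows that $Z_\bn$ is a union of path components of
$K_\beta\cap IvI$.

Now let $v=w_0$, and let $k$ be a path in $K_\beta$ which meets $Z_\bn$. On
the non-empty open subset of $C$ where $k(z)\in Iw_0I$, we have
$k(z)\in Z_\bn$ by the above. There $k(z)\in\pi(k(z))\dot w_0B(\cO)$, and
$\pi(k(z))\equiv1\bmod\eps$ because the $n_j$ are positive. So the reduction
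of $k(z)$ lies in $\dot w_0B$. This is a closed condition, so it holds on all
of $C$. Hence the whole path lies in $Iw_0I$, and therefore in $Z_\bn$.
\end{proof}

\begin{lem}\label{lem:slope}
Let $\mu$ be dominant regular, $k\in K$, $d=\langle\alpha_i,\mu\rangle$ and
$\delta=\val\Delta_i(k)$. The smallest slope of
$\Psi_i=\eps^{\langle\omega_i,\mu\rangle}k\eps^{-\mu}\sigma$ on
$V_i\otimes L$ is equal to $\delta$ if $\delta<d/2$, and is at least $d/2$
otherwise.
\end{lem}

\begin{proof}
All weights of $V_i$ other than $\omega_i$ are $\le\omega_i-\alpha_i$. Hence
$\Psi_i=k(P+\eps^dQ)\sigma$, where $P$ is the projection to the highest
weight space, $Q$ is integral, and $Qe_0=0$. For $y=y_0e_0+y'$ with $Py'=0$,
put $\val'(y)=\min(\val y_0,\ \val y'+d/2)$. Then
$\Psi_i-\Delta_i(k)P\sigma$ raises $\val'$ by at least $d/2$. So $\Psi_i^j$
raises $\val'$ by at least $j\min(\delta,d/2)$, and if $\delta<d/2$ then
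$\val'(\Psi_i^je_0)=j\delta$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The cocharacter $\beta-\mu$ is antidominant, because
$\langle\alpha_i,\beta\rangle\le2\beta_i$. For $k\in K$ the elements
$k\eps^{-\mu}$ and $b$ have the same Kottwitz invariant. So they are
$\sigma$-conjugate if and only if their antidominant Newton points agree
\cite{kottwitz}, that is, if and only if they have the same smallest slope on
each $V_i$. By Lemma \ref{lem:slope} this means that $k\in K_\beta$. Now
combine Fact \ref{facts} (3) with Proposition \ref{prop:contact}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:growth} (1)]
For each reduced expression of $w_0$ let $D\subset\mathbb R^N$ be the open
cone of increasing sequences. We first show that the polyhedral cones
$\wt(\overline D)$ cover $\sum\mathbb R_{\ge0}\alpha_i^\vee$.

Let $\xi$ be half the sum of the positive coroots. The faces of the polytope
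$\conv(W\xi)$ are the sets $\conv(xW_J\xi)$, with $W_J$ a standard parabolic
subgroup and $x$ minimal in $xW_J$. A point of such a face, other than
$x\xi$, lies on a segment from $x\xi$ to a smaller face
$\conv(xyW_{J'}\xi)$. Here $y\in W_J$ is minimal in $yW_{J'}$, and the
lengths of $x$ and $y$ add. By induction, every point of the polytope is a
convex combination of the points $s_{i_1}\cdots s_{i_l}\xi$, $0\le l\le N$,
for a suitable reduced expression of $w_0$. If
$\beta\in\sum\mathbb R_{\ge0}\alpha_i^\vee$, then $w_0\xi+\eta\beta$ lies in
the polytope for small $\eta>0$. So $\beta$ is a non-negative combination of
the vectors
\[
s_{i_1}\cdots s_{i_l}\xi-w_0\xi=\gamma_{l+1}+\dots+\gamma_N
=\wt(0,\dots,0,1,\dots,1)\in\wt(\overline D).
\]

We exclude the hyperplanes spanned by the facets of these cones, together
with their images under $-w_0$. Put $\mu=-w_0\lambda$ and $\beta'=-w_0\beta$.
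Then $\beta'$ lies in the interior of some $\wt(\overline D)$, which is
$\wt(D)$. The map $\wt$ sends $\mathbb Z^N$ onto the coroot lattice, with
kernel of rank $N-r$. Hence for large $t$ there are at least $C_1t^{N-r}$
points of $\mathbb Z^N\cap D$ of weight $t\beta'$. Since
$c(t\lambda,b_t)=c(-t\mu,\eps^{t\beta'-t\mu})$, Theorem \ref{thm:bound}
gives the result.
\end{proof}

\section{Basic classes}\label{sec:basic}

A basic Newton polygon has no break points, so it does not fix the valuations
of the $\Delta_i$ by way of Lemma \ref{lem:slope}. It forces cancellations
instead. We control them by the following variant of Katz's sharp slope
estimate \cite{katz}.

\begin{lem}\label{lem:katz}
Let $(V,\Phi)$ be an isocrystal over $L$ whose slopes are all $\ge s$, where
$s\in\mathbb Z$. Let $\Lambda$ be a lattice, and let $m_1,m_2,\dots$ be the
exponents of the elementary divisors of $\Phi\Lambda$ with respect to
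$\Lambda$. Put $d=\sum_l\max(s-m_l,0)$. Then
$\Phi^j\Lambda\subseteq\eps^{js-d}\Lambda$ for all $j\ge0$.
\end{lem}

\begin{proof}
We may assume $s=0$. Then $\Lambda^+=\sum_{j\ge0}\Phi^j\Lambda$ is a
$\Phi$-stable lattice. For $l\ge0$ let $E_l\subseteq E_l'$ be the images in
$E=\Lambda^+/\eps\Lambda^+$ of $\eps^{-l}\Lambda\cap\Lambda^+$ and of
$\eps^{-l}(\Lambda+\Phi\Lambda)\cap\Lambda^+$. Then
\[
\sum_{l\ge0}\dim E_l'/E_l=\len(\Lambda+\Phi\Lambda)/\Lambda=d.
\]
We have $\Phi E_l\subseteq E'_l$, and $E_0$ generates $E$ under $\Phi$. So
$E'_l\neq E_l$ as long as $E_l\ne E$. Hence $E_d=E$, and
$\Lambda^+\subseteq\eps^{-d}\Lambda$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
Put $s=s_1$, $v_0=s_2\cdots s_r$ and $v=sv_0s$. Since $r\ge2$ and the Dynkin
diagram is connected, $v_0\alpha_1$ is a positive root different from
$\alpha_1$. Then so is $-v\alpha_1=sv_0\alpha_1$, and $v$ has length $r+1$.
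Put $\dot v=\dot s\dot s_2\cdots\dot s_r\dot s^{-1}$.

There are arbitrarily large $d$ with the following property: for every $E$
there is a cocharacter $\mu$ with $\langle\alpha_1,\mu\rangle=d$ and
$\langle\alpha_j,\mu\rangle\ge E$ for $j\neq1$, such that $\eps^{-\mu}$ and
$b$ have the same Kottwitz invariant. Fix such a $d$. We show that for large
$E$ the set
\[
R=\{k\in IvI;\ k\eps^{-\mu}\in[b]\}
\]
has at least $d-1$ path components. By Fact \ref{facts} (3) this suffices.

In $V_1$ let $e_1=\dot se_0$, let $e_1^*$ be the corresponding coordinate,
and write $k_{jl}=e_j^*(ke_l)$ for $j,l\in\{0,1\}$. Let $\nu_b$ be the
(central) Newton point of $b$. For $k\in R$, the operator $\Psi_i$ of Lemma
\ref{lem:slope} is isoclinic of slope $\langle\omega_i,\mu+\nu_b\rangle$.
This number is positive and tends to infinity with $E$.

\emph{Step 1. If $k\in R$ and $k_{01},k_{10}\in\eps\cO$, then $k_{11}$ is a
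unit.} The reduction $\bar k$ lies in $BvB\cap B^-uB$ for some $u\le v$. By
Lemma \ref{lem:slope} all $\Delta_i(\bar k)$ vanish, so every simple
reflection occurs in $u$. Thus $u$ is one of $sv_0$, $v_0s$, $v$. In the
first case $u\omega_1=s\omega_1$, which gives $\bar k_{10}\ne0$. In the
second case $us\omega_1=\omega_1$, which gives $\bar k_{01}\ne0$. In the
third case $us\omega_1=s\omega_1$ and
$u\omega_1\notin\{\omega_1,s\omega_1\}$, which gives $\bar k_{11}\neq0$.

\emph{Step 2. Let $E$ be large. If $k\in R$ and $k_{11}$ is a unit, then
$\val k_{01}+\val k_{10}=d$.} Modulo $\eps^E$, the matrix of $\Psi_1$ in a
weight basis has non-zero entries only in the columns of $e_0$ and $e_1$. Its
upper left block is
\[
M=\begin{pmatrix}k_{00}&\eps^dk_{01}\\k_{10}&\eps^dk_{11}\end{pmatrix}.
\]
Let $D=\operatorname{rk}V_1$, and let $s'$ be the integer part of the slope
of $\Psi_1$. The operator $\Psi_1$ is integral, and one of its elementary
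divisors has exponent $\ge s'$. So Lemma \ref{lem:katz} gives
$\Psi_1^D\equiv0\bmod\eps^{s'}$. Consequently $(M\sigma)^D$ and $\det M$ tend
to $0$ as $E\to\infty$, uniformly in $k\in R$. The rank one matrix
\[
M_0=\begin{pmatrix}k_{01}\\k_{11}\end{pmatrix}
\begin{pmatrix}k_{10}/k_{11}&\eps^d\end{pmatrix}
\]
differs from $M$ in one entry only, by $\det M/(\eps^dk_{11})$. Hence
$(M_0\sigma)^D$ tends to $0$ uniformly as well. Its lower right entry has
valuation $d+(D-1)\val\theta$, where
\[
\theta=\sigma(k_{01})k_{10}/k_{11}+\eps^d\sigma(k_{11}).
\]
So $\val\theta>d$ for large $E$, which proves the assertion.

\emph{Step 3. For $0<m<d$, the set
$Z_m=\{k\in R;\ \val k_{10}=m,\ \val k_{01}=d-m\}$ is a union of path
components.} Consider a path in $R$ which meets $Z_m$. By Step 1 and Fact
\ref{facts} (2), at almost all of its points $k_{11}$ is a unit,
$\val k_{10}\le m$ and $\val k_{01}\le d-m$. By Step 2 the generic valuations
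are exactly $m$ and $d-m$. So at every point $\val k_{10}\ge m$ and
$\val k_{01}\ge d-m$, and Steps 1 and 2 force equality.

\emph{Step 4. For large $E$, each $Z_m$ is non-empty.} Let $a=\eps^m$,
$a'=-\eps^{d-m}$, and
\[
k'=x_1(a')\,\dot v\,y_1(a)\in IvI.
\]
Then $k'_{10}=a$ and $k'_{01}=a'$. We have
$y_1(a)x_1(-a^{-1})=x_1(a^{-1})\dot s\alpha_1^\vee(a)$, and therefore
\[
x_1(a')^{-1}\,k'\eps^{-\mu}\,x_1(a')=u\,g_0,\qquad
u=\dot vx_1(a^{-1})\dot v^{-1},\quad
g_0=\dot v\dot s\alpha_1^\vee(a)\eps^{-\mu}.
\]
The element $g_0$ normalizes $T$ and lifts the Coxeter element $sv_0$. So it
is basic, and $g_0\in[b]$. The element $\gamma=x_1(a')u\in G(F)$ does not
depend on $E$, and $\gamma^{-1}k'\eps^{-\mu}\gamma=\zeta g_0$ with
$\zeta=g_0ug_0^{-1}$. Since $u$ lies in the root group of $v\alpha_1$ and
$\langle-v\alpha_1,\mu\rangle\ge E$, we have $\zeta\to1$ as $E\to\infty$. Put
$k=\gamma\zeta^{-1}\gamma^{-1}k'$. Then
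$k\eps^{-\mu}=\gamma g_0\gamma^{-1}\in[b]$. For large $E$ we have $k\in K$
and $k\equiv k'\bmod\eps^d$, so $k\in Z_m$.
\end{proof}

\section{The general linear group}\label{sec:gl}

For $G=GL_h$ we can recover the full order of growth, by finding the sets
$K_\beta$ of $GL_{h-1}$ inside the problem. We denote them by $K'_\beta$, and
we put $|\beta|=\sum\beta_j$. The use of a generator of the crystal below is
modelled on Oort's treatment of Dieudonn\'e modules of $a$-number one
\cite{oort}.

\begin{prop}\label{prop:gl}
Let $\lambda=(\lambda_1,\dots,\lambda_h)$, and let $b\in GL_h(L)$ with
$\val\det b=\sum\lambda_j$. Let $e\geq1$ be an integer such that
$\lambda_{j+1}-\lambda_j\ge e$ for all $j$ and all slopes of $b$ are
$\ge\lambda_{h-1}+e$. Then $c(\lambda,b)$ is at least the total number of
path components of the sets $K'_\beta$ with $|\beta|<e$.
\end{prop}

By Proposition \ref{prop:contact}, this number is at least the number of
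increasing integer sequences $\bn$ for the longest element of $GL_{h-1}$ with
$|\wt(\bn)|<e$. These are the lattice points in the $e$-fold dilate of a
non-empty open polytope of dimension $(h-1)(h-2)/2=N-r$. In Theorem
\ref{thm:growth} (2) we can take $e=\lfloor t\min(1,s-\lambda_{h-1})\rfloor$.
So the proposition completes the proof of that theorem.

\begin{proof}
After a central twist we may assume $\lambda_{h-1}=0$. Put
$\lambda_{[j]}=\lambda_1+\dots+\lambda_j$ and $d=-\lambda_{[h-1]}$. Let
$(V,\Phi)$ be an isocrystal isomorphic to $(L^h,b\sigma)$. If $\Phi\Lambda$
has relative position $\lambda$ with respect to a lattice $\Lambda$, then
$\Lambda/(\Lambda\cap\Phi\Lambda)$ is cyclic of length $\lambda_h$. If
$y\in\Lambda$ generates this quotient, we call $(\Lambda,y)$ a \emph{marked
lattice}.

Each element of $R=\{k\in K;\ k\eps^\lambda\in[b]\}$ gives a marked lattice:
take $\Phi=k\eps^\lambda\sigma$, $\Lambda=\cO^h$, and for $y$ the last column
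of $k$. Up to isomorphism all marked lattices arise in this way, because $y$
can be taken as the last member of a basis of $\Lambda$ adapted to
$\Phi\Lambda$. By Fact \ref{facts} (3), it suffices to bound from below the
number of path components of $R$.

\emph{Step 1. The vectors $y,\Phi y,\dots,\Phi^{h-1}y$ form a basis of $V$,
and the valuation of their determinant with respect to $\Lambda$ is constant
along paths in $R$.} Put
\[
\Lambda^+=\sum_{j\ge0}\Phi^j\Lambda,\qquad
\Lambda^-=\bigcap_{j\ge0}\Phi^{-j}\Lambda.
\]
From $\Lambda\subseteq\cO y+\Phi\Lambda$ we get
$\Lambda^+=\cO y+\Phi\Lambda^+$. As the slopes are positive, $\Phi$ is
nilpotent on $\Lambda^+/\eps\Lambda^+$. So $y,\dots,\Phi^{h-1}y$ is a basis
of $\Lambda^+$.

Lemma \ref{lem:katz} gives $\eps^d\Lambda^+\subseteq\Lambda^-$. Since
$\Lambda^-\cap\Phi\Lambda=\Phi\Lambda^-$, the module
$\Lambda^-/\Phi\Lambda^-$ embeds in $\Lambda/(\Lambda\cap\Phi\Lambda)$. It
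has length $\val\det b=\lambda_h-d$, so it is generated by $\eps^dy$. Arguing
as for $\Lambda^+$, we find $\Lambda^-=\eps^d\Lambda^+$. Thus
\[
\len\Lambda^+/\Lambda+\len\Lambda/\Lambda^-=hd.
\]
In particular, the sum and the intersection defining $\Lambda^\pm$ can be
stopped at $j=hd$. Along a path, each of the two lengths is then the negative
of the least valuation of a maximal minor of a matrix over $A$. So each is
bounded above by its generic value, and both are constant.

\emph{Step 2. A normal form.} Let $y\in V$ be any cyclic vector, and consider
the basis
\[
f_j=\eps^{-\lambda_{[j-1]}}\Phi^{j-1}y,\qquad 1\le j\le h,
\]
with dual basis $f_j^*$. Let $\Lambda_0=\bigoplus\cO f_j$. Write
$\Phi^hy=\sum_ja_j\Phi^{j-1}y$. The Newton polygon of this equation is that
of $\Phi$ (see \cite{kedlaya}, Ch.~14, also for the existence of cyclic
vectors). So $\val a_1=\lambda_{[h]}$, and $\val a_j\ge e$ for all $j$.
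Define a linear map $\tau$ by $\tau f_j=\eps^{\lambda_j}f_{j+1}$ for $j<h$
and $\tau f_h=\eps^{\lambda_h}f_1$. Then $\Phi f_j=\tau f_j$ for $j<h$, and
\begin{equation}\label{eq:normal}
\Phi f_h=\tau\Bigl(a_1\eps^{-\lambda_{[h]}}f_h+
\sum_{j\ge2}a_j\eps^{-(\lambda_{j-1}+\dots+\lambda_{h-1})}f_{j-1}\Bigr).
\end{equation}
In the bracket, the coefficient of $f_h$ is a unit and all the others are
divisible by $\eps^e$.

Let $\Lambda\supseteq\Lambda_0$ be any lattice with
$\delta=\len\Lambda/\Lambda_0<e$. For $1\le j<h$ let $p_j$ and $p_j^*$ be the
valuations, with respect to $\Lambda$ and its dual, of
$f_2\wedge\dots\wedge f_{j+1}$ and $f_1^*\wedge\dots\wedge f_j^*$. We claim
that $\Phi\Lambda$ has relative position $\lambda$ with respect to $\Lambda$
if and only if
\begin{equation}\label{eq:balance}
p_j+p_j^*=0\qquad(1\le j<h).
\end{equation}
Indeed, by \eqref{eq:normal} and the assumption on $\lambda$, the operator
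$\eps^{-\lambda_{[j]}}\bigwedge^j\Phi$ is congruent modulo $\eps^e$, on
$\bigwedge^j\Lambda_0$, to
\[
x\longmapsto\sigma\bigl((f_1^*\wedge\dots\wedge f_j^*)(x)\bigr)\,
f_2\wedge\dots\wedge f_{j+1}.
\]
On $\bigwedge^j\Lambda$ the latter operator has valuation $p_j+p_j^*$, and
the difference has valuation $\ge e-\delta>0$. So $\bigwedge^j\Phi$ has
valuation $\lambda_{[j]}$ on $\bigwedge^j\Lambda$ exactly when $p_j+p_j^*=0$.
This proves the claim.

\emph{Step 3. The invariant.} Let $(\Lambda,y)$ be a marked lattice. For
$j<h$, Lemma \ref{lem:katz} with $s=\lambda_j$ gives
$\Phi^j\Lambda\subseteq\eps^{\lambda_{[j]}}\Lambda$. Hence
$\Lambda_0\subseteq\Lambda$. By Step 1, $\delta=\len\Lambda/\Lambda_0$ is
constant along paths in $R$. We restrict to the path components on which
$\delta<e$.

Identify $V'=\langle f_2,\dots,f_h\rangle$ with $L^{h-1}$, and put
$\Lambda'=\Lambda\cap V'$. Choose an upper triangular matrix $g^+$ and a
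lower triangular matrix $g^-$ with $\Lambda'=g^+\cO^{h-1}=g^-\cO^{h-1}$. Then
\[
\kappa=(g^-)^{-1}g^+
\]
lies in $K'_\beta$ for some $\beta$. It is well defined up to multiplication
on the left by the lower triangular subgroup of $GL_{h-1}(\cO)$ and on the
right by the upper triangular one. These groups are path connected and
preserve $K'_\beta$. So $\beta$ and the path component of $\kappa$ in
$K'_\beta$ depend only on the marked lattice.

This invariant is constant along paths in $R$. Indeed, by Step 1 the $f_j$
form a basis of $A^h$. The numbers $p_j$ and $p_j^*$ are bounded below by
their generic values, so they are constant by \eqref{eq:balance}. After
rescaling by powers of $\eps$, the Pl\"ucker vectors of the subspaces
$\langle f_2,\dots,f_{j+1}\rangle$ and $\langle f_{j+1},\dots,f_h\rangle$ are
therefore unimodular over $A^+$, and these subspaces cut out direct summands
of $(A^+)^h$. So, Zariski locally on $C$, we can choose $g^\pm$ in
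$GL_{h-1}(A)$. Then all $\Delta_j(\kappa)$ are units of $A$, and $\kappa$ is
a path in a single $K'_\beta$.

\emph{Step 4. Every $\kappa\in K'_\beta$ with $|\beta|<e$ occurs.} Choose a
cyclic vector $y$ of $(V,\Phi)$, and define the $f_j$ as in Step 2. Put
$\beta_{h-1}=0$. As $\kappa$ lies in the big cell, we can write
$\kappa=(g^-)^{-1}g^+$ with $g^+$ upper triangular and $g^-$ lower triangular
with diagonal entries $\eps^{-\beta_1},\dots,\eps^{-\beta_{h-1}}$. Let
\[
\Lambda'=g^+\cO^{h-1}=g^-\cO^{h-1}\subset V',\qquad
\Lambda=\cO f_1\oplus\Lambda',
\]
and define $p_j$, $p_j^*$ by the same formulas as before. Computing with
$g^-$ gives $p_j^*=-(\beta_1+\dots+\beta_{j-1})$. Computing with $g^+$ gives
\[
p_j=-\val\Delta_j(g^+)=-\val\Delta_j(g^-)-\beta_j
=\beta_1+\dots+\beta_{j-1}.
\]
So \eqref{eq:balance} holds. Up to sign, $f_{j+1}$ is the contraction of
$f_1\wedge\dots\wedge f_{j+1}$ with $f_1^*\wedge\dots\wedge f_j^*$, so its
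valuation is at least $p_j+p_j^*=0$. Hence $\Lambda\supseteq\Lambda_0$, and
$\delta=-\val\det g^-=|\beta|<e$. By Step 2, $\Phi\Lambda$ has relative
position $\lambda$ with respect to $\Lambda$.

Finally, $f_1^*(\Lambda)=\cO$ and $f_1^*(y)=1$, whereas \eqref{eq:normal}
gives $f_1^*(\Phi\Lambda)\subseteq\eps^{\lambda_h-\delta}\cO\subseteq\eps\cO$.
So $y$ generates the cyclic module $\Lambda/(\Lambda\cap\Phi\Lambda)$. Thus
$(\Lambda,y)$ is a marked lattice, and its invariant is the path component of
$\kappa$.
\end{proof}

\end{document}
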